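\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\title{L-space knots with prime determinant and concordance to algebraic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, based on the Fox--Milnor condition, that infinitely many
hyperbolic L-space knots lie outside the subgroup of the concordance group
generated by algebraic knots.
\end{abstract}

\maketitle

\section{Overview}

A knot is \emph{algebraic} if it is the link of a plane curve singularity, and it
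is an \emph{L-space knot} if some positive surgery on it is an L-space. By a
theorem of Hedden \cite{Hedden}, the first class is contained in the second. It is
natural to ask whether the two classes generate the same subgroup of the
concordance group.

Borodzik and Teragaito \cite{BT} showed that in the smooth category they do not.
They construct a family of closed $4$-braids, find L-space surgeries on them by
the Montesinos trick, and obtain their Alexander polynomials from a computer
calculation for a three-component link. They then determine the $\Upsilon$
function of each knot and show that $-3\int_0^2\Upsilon$ is not an integer, as it
would be for an algebraic knot by \cite{Tange}. (Our comparisons refer to the arXiv
version of \cite{BT}.)

We reprove their theorem with a classical obstruction, which also applies to
topological (that is, locally flat) concordance. A \emph{linear combination} of
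algebraic knots is a connected sum of such knots and their concordance inverses.

\begin{theorem}\label{thm:main}
For infinitely many hyperbolic L-space knots $K$, no linear combination of
algebraic knots is concordant to $K$, either smoothly or topologically.
\end{theorem}

\begin{proof}[Plan of the proof]
Suppose that the determinant of a knot is a prime $p$. Then exactly one
irreducible factor of its Alexander polynomial contributes to the determinant.
Being unique, this factor is symmetric, so the Fox--Milnor condition forces it to
divide the Alexander polynomial of every concordant knot. If one of those is a
linear combination of algebraic knots, the factor is cyclotomic, and $p$ tells us
which cyclotomic polynomials it can be.

We apply this to the closures $P_n$ of the $3$-braids
$(\sigma_1\sigma_2)^5\sigma_1^{2n}$. One product of $2\times2$ matrices shows that
$P_n$ has determinant $2n-1$. When this is a prime $p\ge7$, evaluation at a single
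root of unity and a degree count exclude the possible cyclotomic factors. The knots
$P_n$ have L-space surgeries by an induction that starts from lens spaces, and
their bridge number is too small for them to be prime satellites.
\end{proof}

The examples are not new: $P_n$ is the pretzel knot $P(-2,3,2n+5)$. Ozsv\'ath and
Szab\'o \cite{OS} proved that these are L-space knots, see also
\cite{Vafaee,Motegi}, and their hyperbolicity for $n\ge1$ is well known. We prove
both properties for the knots that we need, working from the braid description.
Hironaka \cite{Hironaka} computed their Alexander polynomials and related them to
Salem numbers, and the cyclotomic factors are determined in \cite{GHM}. Combining
those results with the Fox--Milnor condition is another route to
Theorem~\ref{thm:main}, but it rests on locating the roots of the polynomials
relative to the unit circle. The point of the present proof is that a prime
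determinant makes this unnecessary.

Classical invariants have been used on neighbouring questions. Yozgyur
\cite{Yozgyur} obstructs concordance to sums of L-space knots by roots of odd
multiplicity. Krishna and Morton \cite{KM} apply the Burau representation and the
Fox--Milnor condition to L-space knots of braid index three. Guyer and Sachen
\cite{GS} use determinants to compare L-space knots with sums of torus knots.

Whether the knots of \cite{BT} generate a $\Z^\infty$ summand modulo algebraic
knots is left open there. We do not decide this for their family, but a subfamily
of the $P_n$ does generate such a summand; see Theorem~\ref{thm:independence}.

Section~\ref{sec:review} lists the facts about the Alexander polynomial that we
use, and Section~\ref{sec:prime} derives the obstruction.
Section~\ref{sec:family} applies it to $P_n$ and proves Theorem~\ref{thm:main},
apart from the L-space surgery, which is found in Section~\ref{sec:surgery}.
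Section~\ref{sec:linear} treats linear independence and is not needed for
Theorem~\ref{thm:main}.

\section{Review of the Alexander polynomial}\label{sec:review}

It is convenient to change the sign of the variable and to work with
\[
D_K(x)=\Delta_K(-x)\in\Z[x^{\pm1}].
\]
We write $\doteq$ for equality up to a unit $\pm x^k$, and call $g$
\emph{symmetric} if $g(x^{-1})\doteq g(x)$. The polynomial $D_K$ is symmetric,
$D_K(-1)=\pm1$, and $|D_K(1)|$ is the determinant of $K$. We use three more
standard facts.

\begin{itemize}
\item[(A)] If $K$ and $K'$ are topologically concordant, then
$D_K(x)D_{K'}(x)\doteq f(x)f(x^{-1})$ for some $f\in\Z[x^{\pm1}]$. This is the
Fox--Milnor condition \cite{FM}; see \cite{FNOP} for the locally flat case.

\item[(B)] If $K'$ is a linear combination of algebraic knots, then $D_{K'}$ is, up
to a unit, a product of cyclotomic polynomials. Indeed, algebraic knots are
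iterated torus knots \cite{EN}, so this follows from the formulas for the Alexander
polynomials of torus knots, cables and connected sums.

\item[(C)] If a knot $K$ is the closure of a $3$-braid $\beta$, then
$(1-x+x^2)D_K(x)\doteq\det(I-B(\beta))$; see \cite[Theorem 3.11]{Birman}. Here $B$
is the reduced Burau representation at $t=-x$:
\[
B(\sigma_1)=\begin{pmatrix}x&1\\0&1\end{pmatrix},\qquad
B(\sigma_2)=\begin{pmatrix}1&0\\-x&x\end{pmatrix}.
\]
\end{itemize}

\section{Knots with prime determinant}\label{sec:prime}

Let $\Phi_m$ be the $m$-th cyclotomic polynomial. Recall that $\Phi_1(1)=0$, that
$\Phi_{\ell^k}(1)=\ell$ for a prime $\ell$ and $k\ge1$, and that $\Phi_m(1)=1$ for
all other $m$.

\begin{proposition}\label{prop:prime}
Let $K$ be a knot whose determinant is a prime $p$. Assume that no $\Phi_{p^k}$
with $k\ge1$ divides $D_K$. Then:
\begin{enumerate}
\item $D_K$ has a symmetric, non-cyclotomic, irreducible factor $g$ of multiplicity
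one, with $|g(1)|=p$;
\item $K$ is not topologically concordant to a linear combination of algebraic
knots.
\end{enumerate}
\end{proposition}

\begin{proof}
Factor $D_K$ into irreducibles in $\Z[x^{\pm1}]$ and put $x=1$. As $p$ is prime,
exactly one factor $g$, counted with multiplicity, has $|g(1)|=p$. Since $D_K$ is
symmetric, $g(x^{-1})$ is also an irreducible factor, and it has the same value at
$1$. Hence $g$ is symmetric. If $g\doteq\Phi_m$, then $\Phi_m(1)=p$, so $m$ is a
power of $p$, contrary to the assumption. This proves (1).

Let $K'$ be a linear combination of algebraic knots. By (B), $g$ does not divide
$D_{K'}$, so it has multiplicity one in $D_KD_{K'}$. But a symmetric irreducible
polynomial has the same multiplicity in $f(x)$ as in $f(x^{-1})$, and therefore
even multiplicity in their product. By (A), $K$ is not concordant to $K'$.
\end{proof}

\section{The family $P_n$}\label{sec:family}

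For $n\ge0$, let $P_n$ be the closure of the $3$-braid
\[
\beta_n=(\sigma_1\sigma_2)^5\sigma_1^{2n}.
\]
Thus $P_0$ is the positive torus knot $T(3,5)$, and $P_n$ arises from it by $n$
positive full twists on two adjacent strands.

\begin{theorem}\label{thm:family}
Suppose that $p=2n-1$ is a prime and $p\ge7$. Then the following hold.
\begin{enumerate}
\item $P_n$ has determinant $p$ and is not topologically concordant to a linear
combination of algebraic knots.
\item $P_n$ is an L-space knot.
\item $P_n$ is hyperbolic.
\end{enumerate}
\end{theorem}

Knots with different determinants are distinct, and smooth concordance implies
topological concordance. So Theorem~\ref{thm:family} implies
Theorem~\ref{thm:main}. We begin with the calculation behind item (1).

\begin{lemma}\label{lem:alex}
If $p=2n-1\ge7$ is prime, then $P_n$ has determinant $p$, and no $\Phi_{p^k}$ with
$k\ge1$ divides $D_{P_n}$.
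\end{lemma}

\begin{proof}
We have $\beta_n=(\sigma_1\sigma_2)^6\sigma_2^{-1}\sigma_1^{p}$ and
$B(\sigma_1\sigma_2)^3=-x^3I$. Hence
\[
B(\beta_n)=x^6\begin{pmatrix}1&0\\1&x^{-1}\end{pmatrix}
\begin{pmatrix}x^p&1+x+\dots+x^{p-1}\\0&1\end{pmatrix}.
\]
This matrix has trace $x^5+x^6+\dots+x^{p+6}$ and determinant $x^{p+11}$. By (C),
we may normalize $D_{P_n}$ so that
\begin{equation}\label{eq:alex}
(1-x+x^2)\,D_{P_n}(x)=1-(x^5+x^6+\dots+x^{p+6})+x^{p+11}.
\end{equation}
Putting $x=1$ gives $D_{P_n}(1)=2-(p+2)=-p$.

At a primitive $p$-th root of unity $\zeta$, any $p$ consecutive powers sum to
zero. So the right-hand side of \eqref{eq:alex} takes the value
\[
1-\zeta^5-\zeta^6+\zeta^{11}=(1-\zeta^5)(1-\zeta^6),
\]
which is nonzero because $p\ge7$. Thus $\Phi_p$ does not divide $D_{P_n}$. For
$k\ge2$, the degree of $\Phi_{p^k}$ is at least $p(p-1)$, which exceeds
$\deg D_{P_n}=p+9$.
\end{proof}

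\begin{proof}[Proof of Theorem~\ref{thm:family}]
Item (1) follows from Lemma~\ref{lem:alex} and Proposition~\ref{prop:prime}. Item
(2) is Proposition~\ref{prop:lspace} below.

For (3), by Thurston's theorem \cite{Thurston} it suffices to show that $P_n$ is
not trivial, a torus knot or a satellite. The first two cases are excluded by (1),
since positive torus knots are algebraic. By Schubert \cite{Schubert}, a satellite
with wrapping number $w$ and companion $C$ has bridge number at least
$w\cdot b(C)\ge2w$, where $b(C)$ is the bridge number of $C$. A closed $3$-braid
has bridge number at most $3$. So if $P_n$ were a satellite, we would have $w=1$,
and $P_n$ would be composite. This contradicts (2), because L-space knots are prime
\cite[Theorem 1.2]{Krcatovich}.
\end{proof}

\section{The L-space surgery}\label{sec:surgery}

The result of this section is known. The argument is a direct form of a special
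case of Motegi's twisting along seiferters \cite{Motegi}. We use two facts from
\cite[Section 2]{OS}. First, lens spaces and their connected sums are L-spaces.
Second, let $Y_0,Y_1,Y_2$ be rational homology spheres obtained by filling a
$3$-manifold with torus boundary along three slopes at pairwise distance one. If
$Y_0$ and $Y_1$ are L-spaces and $|H_1(Y_2)|=|H_1(Y_0)|+|H_1(Y_1)|$, then $Y_2$ is
an L-space.

Let $S^3=V_1\cup_TV_2$ be the genus one Heegaard splitting. Write $T=\R^2/\Z^2$
with coordinates $(u,v)$, so that the coordinate circles are meridians of the two
solid tori. Place $P_0=T(3,5)$ on $T$ as the curve $3v-5u\in\Z$; it is a closed
$3$-braid with angular coordinate $u$. Consider two straight arcs on $T$:
\[
\alpha\ \text{ from }(0,-\tfrac19)\text{ to }(0,\tfrac49),\qquad
\delta\ \text{ from }(0,-\tfrac19)\text{ to }(1,\tfrac{13}9).
\]
The arc $\alpha$ crosses two adjacent strands of $P_0$. The arc $\delta$ misses
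$P_0$, since $3v-5u$ runs from $-\frac13$ to $-\frac23$ along it. Together they
form a simple closed curve of class $(1,1)$.

Push the interior of $\alpha$ into $V_i$ to get an arc $a_i$, and put
$c=a_1\cup a_2$. This is an unknot encircling the two strands. Let $Y(r)$ be the
result of $15$-surgery on $P_0$ and $r$-surgery on $c$. The $(-1/n)$-surgery on $c$
adds $n$ full twists to the two strands and raises the framing by $2^2n$. Hence
\[
Y(-1/n)=S^3_{4n+15}(P_n)\qquad(n\ge0),
\]
where $-1/0=\infty$. The linking matrix
$\left(\begin{smallmatrix}15&2\\2&0\end{smallmatrix}\right)$ gives $|H_1(Y(0))|=4$.

\begin{lemma}\label{lem:lens}
$Y(\infty)$ is a connected sum of two lens spaces, and $Y(0)$ is a lens space.
\end{lemma}

\begin{proof}
The framing of $P_0$ induced by $T$ is $3\cdot5=15$. So the annulus obtained by
cutting $T$ along $P_0$ caps off to a sphere $S$ in $Y(\infty)$. The two sides of
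$S$ are $V_1$ and $V_2$, each with a $2$-handle attached along $P_0$. Thus
$Y(\infty)=L_1\#L_2$, where $L_i$ is a lens space with Heegaard solid torus $V_i$;
compare \cite{Moser}.

The knot $c$ meets $S$ in the two endpoints of $\alpha$, and $\delta$ joins them in
$S$. Hence $c$ is the connected sum of the knots $c_i=a_i\cup\delta\subset L_i$. In
$V_i$, the knot $c_i$ is isotopic to the $(1,1)$-curve $\alpha\cup\delta$, and so
to the core. Therefore the exterior $E_i$ of $c_i$ in $L_i$ is a solid torus.

The exterior of $c$ in $Y(\infty)$ is the union of $E_1$ and $E_2$ along the twice
punctured sphere $S$. We get $Y(0)$ by gluing in a solid torus $W$, which meets
$E_1$ in an annulus whose core is a meridian of $c$. The surgery is integral, so
this annulus is longitudinal in $W$, and $E_1\cup W$ is again a solid torus. Thus
$Y(0)=(E_1\cup W)\cup E_2$ is a union of two solid tori with finite first
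homology, that is, a lens space.
\end{proof}

\begin{proposition}\label{prop:lspace}
For every $n\ge0$, the manifold $S^3_{4n+15}(P_n)$ is an L-space.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lens}, the claim holds for $n=0$, and $Y(0)$ is an L-space. The
slopes $0$, $-1/n$ and $-1/(n+1)$ on $c$ are at pairwise distance one, and the
first homology groups of the three fillings have orders $4$, $4n+15$ and $4n+19$.
The claim follows by induction.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Linear independence of $P_n$}\label{sec:linear}

Let $\cC$ be the smooth or the topological concordance group, and let $\cA$ be the
subgroup generated by algebraic knots. As in \cite[Section 6]{BT}, we detect
independence by signature jumps. For $\omega\ne\pm1$ on the unit circle, let
$j_\omega(K)$ be half the jump of the Tristram--Levine signature of $K$ at
$\omega$. Then $j_\omega\colon\cC\to\Z$ is a homomorphism \cite{Levine,Powell}.
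Moreover, $j_\omega(K)=0$ if $\Delta_K(\omega)\ne0$, and $j_\omega(K)=\pm1$ if
$\omega$ is a simple root of $\Delta_K$; see \cite{Matumoto}.

\begin{theorem}\label{thm:independence}
The knots $P_n$ for which $p=2n-1$ is a prime with $p\ge7$ and $p\equiv3\pmod4$
form a basis of a direct summand of $\cC/\cA$ isomorphic to $\Z^\infty$.
\end{theorem}

\begin{proof}
Let $g_p$ be the factor of $D_{P_n}$ given by Proposition~\ref{prop:prime}. It
satisfies $g_p(x^{-1})=\pm x^kg_p(x)$, with $g_p(1)=\pm p$ and $g_p(-1)=\pm1$.
Putting $x=1$ and $x=-1$ shows that the sign is $+$ and that $k$ is even. After
multiplying by a unit, we may therefore assume that
\[
g_p(x)=b_0+\sum_{i>0}b_i(x^i+x^{-i}),\qquad g_p(-1)=1.
\]
Then $g_p(1)\equiv g_p(-1)\pmod4$, so $g_p(1)=-p$. As $g_p$ is real on the unit
circle and changes sign, it vanishes at some point $-\omega_p\ne\pm1$ of the
circle.

Since $g_p$ is irreducible of multiplicity one, $\omega_p$ is a simple root of
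$\Delta_{P_n}$, and $j_{\omega_p}(P_n)=\pm1$. Since $g_p$ is not cyclotomic,
$j_{\omega_p}$ vanishes on $\cA$ by (B). It also vanishes on every other knot of
the family, because $g_p$ cannot divide $D_K$ unless $p$ divides the determinant of
$K$. In particular the points $\omega_p$ are distinct, so each knot has only
finitely many nonzero jumps $j_{\omega_p}$. We obtain a homomorphism
$(j_{\omega_p})_p\colon\cC/\cA\to\bigoplus_p\Z$ that sends our knots to the
standard basis, up to signs. There are infinitely many primes $p\equiv3\pmod4$, and
the theorem follows.
\end{proof}

\end{document}
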